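\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\dd}{{\rm d}}
\newcommand{\RW}{P^{\omega,\mu}}
\newcommand{\lM}{\underline{M}}
\newcommand{\uM}{\overline{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of slowdown estimates]{A short proof of the
slowdown estimates for random walks in random environment with
holding times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quenched and annealed slowdown estimates
of Dembo, Fukushima and Kubota for a uniformly biased random walk in
random environment on $\Z$ with random holding times. Both upper
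bounds come from one explicit Lyapunov function. The argument needs no
distinction between types of tails, and it applies to every law of the
mean holding times with expectation one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and preliminaries}
The environment consists of two independent i.i.d.\ sequences indexed
by $\Z$: a sequence $\omega$ with values in $(0,1)$ and law
$\mathbf{P}$, and a sequence $\mu$ with values in $(0,\infty)$, mean
one and law $\P$. The expectation $\E$ and the words ``almost surely''
refer to $\mathbf{P}\otimes\P$. Under $\RW_0$, the walk
$\{X_t\}_{t\ge0}$ starts at $0$ and has generator
\begin{equation}\label{eq:L}
 Lf(x)=\frac{\omega(x)}{\mu(x)}
 \Big[f(x+1)-f(x)+\rho(x)\big(f(x-1)-f(x)\big)\Big],
\end{equation}
where $\rho(x)=(1-\omega(x))/\omega(x)$. Thus it waits at $x$ for an
exponential time of mean $\mu(x)$, and then steps right with
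probability $\omega(x)$ and left otherwise.

We assume throughout the uniform bias condition
$\operatorname{essinf}\omega(0)>1/2$. Equivalently,
$r=\operatorname{esssup}\rho(0)<1$, and after removing a null set we
have $\rho(x)\le r$ for all $x$. By Solomon's theorem~\cite{Sol75},
the jump chain of $X$ has the asymptotic speed
\begin{equation}\label{eq:speed}
 v_{\mathbf{P}}=\frac{1-\bar\rho}{1+\bar\rho}\in(0,1),
 \qquad \bar\rho=\E[\rho(0)].
\end{equation}
In particular it visits infinitely many sites with $\mu(x)\ge1$, so
$X$ does not explode. We fix $v\in(0,v_{\mathbf{P}})$, write
$n=n(t)=\lceil vt\rceil$, and study the \emph{slowdown} probability
\[
 p_t=\RW_0(X_t<vt)=\RW_0(X_t<n).
\]

Define $g\colon[0,\infty)\to[0,\infty]$ by $\P(\mu(0)>z)=e^{-g(z)}$,
and for $s>0$ let $g^{-1}(s)=\inf\{z\colon g(z)\ge s\}\in(0,\infty)$.
Since $g$ is non-decreasing and right-continuous,
\begin{equation}\label{eq:inverse}
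 g^{-1}(s)\le z\quad\Longleftrightarrow\quad s\le g(z).
\end{equation}
Our estimates involve the two maxima
\[
 \lM_t=\max_{0\le x<n}\mu(x),\qquad \uM_t=\max_{-n<x<2n}\mu(x).
\]
The union bound and the inequality $(1-q)^n\le(1+nq)^{-1}$ for
$q\in[0,1]$ give
\begin{equation}\label{eq:max-tail}
 \P(\uM_t>z)\le 3ne^{-g(z)},\qquad
 \P(\lM_t\le z)\le\frac{1}{1+ne^{-g(z)}}.
\end{equation}
The Borel--Cantelli lemma turns these into the following bounds.

\begin{lemma}\label{lem:max}
Let $\epsilon\in(0,1)$. Almost surely, $\uM_t/t\to0$, and for all
large $t$ we have $\uM_t\ge1$ and
\[
 \tfrac12\,g^{-1}((1-\epsilon)\log t)\le\lM_t\le\uM_t
 \le g^{-1}((1+\epsilon)\log t).
\]
If in addition
\begin{equation}\label{eq:stability}
 \E\big[\exp\{g(\gamma\mu(0))\}\big]<\infty
 \quad\text{for some }\gamma\in(0,1),
\end{equation}
then almost surely, for all large $t$,
\[
 \gamma\,g^{-1}(\log t)\le\lM_t\le\uM_t\le\gamma^{-1}g^{-1}(\log t).
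\]
\end{lemma}

Statements of this kind are classical, see~\cite{RT73}. A full proof
is given in the appendix.

\subsection{Results}
In both theorems below, $c>0$ is a constant depending only on $v$, $r$
and $\bar\rho$. We begin with the quenched estimate.

\begin{theorem}\label{quenched}
Let $\mathbf{P}$ be uniformly biased, $v\in(0,v_{\mathbf{P}})$ and
$\epsilon\in(0,1)$. Almost surely, for all large $t$,
\[
 \exp\set{-\frac{2t}{g^{-1}((1-\epsilon)\log t)}}\le p_t\le
 \exp\set{-\frac{ct}{g^{-1}((1+\epsilon)\log t)}}.
\]
If \eqref{eq:stability} holds, then almost surely, for all large $t$,
\[
 \exp\set{-\frac{t}{\gamma\,g^{-1}(\log t)}}\le p_t\le
 \exp\set{-\frac{c\gamma t}{g^{-1}(\log t)}}.
\]
\end{theorem}

For the annealed estimate, let $h(t)$ be the supremum of all $h>0$
with $t/h\ge g(h)-\log t$, that is, with
\begin{equation}\label{eq:h}
 te^{-g(h)}\ge e^{-t/h}.
\end{equation}
By monotonicity, \eqref{eq:h} holds for $0<h<h(t)$ and fails for
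$h>h(t)$. As $\E[\mu(0)]=1$, we have $e^{-g(1/2)}>0$, and
$te^{-g(\epsilon t)}\to0$ for every $\epsilon>0$. Hence, for large
$t$, \eqref{eq:h} holds at $h=1/2$ and fails at $h=\epsilon t$. This
shows that
\begin{equation}\label{eq:h-size}
 h(t)\ge\tfrac12\ \text{ for large }t,\qquad t/h(t)\to\infty.
\end{equation}

\begin{theorem}\label{annealed}
Let $\mathbf{P}$ be uniformly biased and $v\in(0,v_{\mathbf{P}})$. For
all large $t$,
\[
 \exp\set{-\frac{5t}{h(t)}}\le\E[p_t]\le\exp\set{-\frac{ct}{h(t)}}.
\]
\end{theorem}

These are Theorems~1.4 and~1.6 of Dembo, Fukushima and
Kubota~\cite{DFK18}, with the constants in the exponents written out.
In~\cite{DFK18} the tail of $\mu(0)$ is assumed to be of Pareto,
intermediate or Weibull type, with an extra Cram\'er condition for
Weibull index one. None of these assumptions is needed here.

\begin{remark}
Condition~\eqref{eq:stability} is the stability assumption
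of~\cite[Lemma~1.1]{DFK18}, with a misprint corrected. As printed,
that assumption refers to $\E[\exp\{g(\lambda\mu(0))\}]$ for
$\lambda\ge1$, which is always infinite because
$\P(g(\mu(0))\ge s)\ge e^{-s}$. Our reading loses no case, since the
conclusion of that lemma implies~\eqref{eq:stability}. Indeed, the
conclusion gives a finite $l\ge1$ with
$\limsup_{k\to\infty}\mu(k)/g^{-1}(\log k)\le l$ almost surely. With
$\gamma=1/(2l)$, the second Borel--Cantelli lemma
and~\eqref{eq:inverse} then yield
$\sum_{k\ge2}\P(e^{g(\gamma\mu(0))}\ge k)<\infty$.
\end{remark}

\subsection{Related works}
Without holding times, sub-exponential slowdown was analyzed
in~\cite{DPZ96} under the annealed law and in~\cite{GZ98} under the
quenched law. For walks with holding times, large deviation principles
on the exponential scale are proved in~\cite{DGZ04}.

The only earlier proof of the above estimates known to us is the one
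in~\cite{DFK18}. There, a time change, Green function estimates and
the Feynman--Kac formula reduce the upper bounds to the study of a sum
of the $\mu(x)$ with weights depending on $\omega$. In the annealed
case, the weights are controlled by the large deviation bound for
hitting times from~\cite{CGZ00}. The weighted sum is then estimated by
three separate arguments according to the tail of $\mu(0)$, and a
further lemma uses regular variation to compare the two sides
of~\eqref{eq:h}. The present proof uses none of these steps.

We retain from~\cite{DFK18} the strategy for the lower bounds, the
removal of long backtracks, and the use of an exponential moment at a
parameter of order $1/\max\mu$. The recursion~\eqref{eq:rec} below
perturbs the classical one for mean crossing times, which goes back
to~\cite{Sol75}. Explicit Lyapunov functions for random walks in
random environment appear in~\cite{CMP98}; see
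\cite[Section~3.1]{HMW12} for the sum of the mean crossing times, of
which our function is a multiplicative version. Exponential
supermartingales are a standard route to quenched upper bounds, see
for instance~\cite{Ros08}. The proof of Lemma~\ref{lem:sum}(ii)
checks a multiplicative drift condition of Donsker--Varadhan type, as
studied in~\cite{KM05}, and truncating before taking exponential
moments is familiar from sums of independent variables~\cite{Nag79}.
Apart from the formula~\eqref{eq:speed}, no result of these works
enters the proofs.

\subsection{Outline}
The lower bounds are proved in Section~\ref{S:LB}. In
Section~\ref{S:prelim} we confine the walk to a finite interval and
introduce a linear recursion, obtained from the one for the mean
crossing times by inserting a factor $\theta>1$. This factor absorbs
the nonlinear error in passing to exponential moments. As a result,
the solution gives an explicit Lyapunov function, which we use in
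Section~\ref{S:onGood} to bound $p_t$ in a fixed environment. In
Section~\ref{S:UB}, the quenched upper bound follows from this bound
by the ergodic theorem, and the annealed one by taking its
expectation.

\section{Lower bounds}\label{S:LB}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{quenched}]
Choose $x\in[0,n)$ with $\mu(x)=\lM_t$. The walk cannot pass $x$
before its first holding time at $x$ has ended. If this holding time
exceeds $t$, then $X_t\le x<n$. Thus
\begin{equation}\label{eq:LB}
 p_t\ge\exp\{-t/\lM_t\},
\end{equation}
and Lemma~\ref{lem:max} gives both lower bounds.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{annealed}]
Put $z=h(t)/2$. Since \eqref{eq:h} holds at $z$, we have
$ne^{-g(z)}\ge ve^{-t/z}$. By~\eqref{eq:LB} and~\eqref{eq:max-tail},
\[
 \E[p_t]\ge e^{-t/z}\,\P(\lM_t>z)
 \ge e^{-t/z}\frac{ve^{-t/z}}{1+ve^{-t/z}}
 \ge\frac v2\,e^{-4t/h(t)}.
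\]
The claim follows because $t/h(t)\to\infty$.
\end{proof}

\section{Preliminaries for upper bounds}\label{S:prelim}

\subsection{Reduction to a finite interval}
The function $x\mapsto r^x$ is superharmonic for the jump chain,
because
\[
 \omega(x)r+\frac{1-\omega(x)}{r}-1
 =\omega(x)(1-r)\Big(\frac{\rho(x)}{r}-1\Big)\le0.
\]
By optional stopping, the probability of ever reaching the site $n$
steps to the left of the starting point is at most $r^n$. Let $\sigma$
be the exit time of $X$ from $(-n,2n)$. If $\sigma\le t$ and $X_t<n$,
then the walk has either reached $-n$, or reached $2n$ and returned to
$n$. By the strong Markov property,
\begin{equation}\label{eq:local}
 p_t\le\RW_0(X_t<n,\ \sigma>t)+2r^n.
\end{equation}

\subsection{A linear recursion}
By~\eqref{eq:speed} and $v<v_{\mathbf{P}}$, we can fix $\theta>1$ so
close to one that
\begin{equation}\label{eq:theta}
 \theta^2r<1\qquad\text{and}\qquad
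 m:=\frac{\theta^2(1+\bar\rho)}{1-\theta^2\bar\rho}<\frac1v.
\end{equation}
For a truncation level $M\in(0,\infty]$, define
\[
 a_M(x)=\sum_{y\le x}\theta^{x-y+1}\,\frac{\mu(y)\wedge M}{\omega(y)}
 \prod_{y<z\le x}\rho(z),\qquad
 S_M(k)=\sum_{x=0}^{k-1}a_M(x).
\]
Separating the term $y=x$, we see that
\begin{equation}\label{eq:rec}
 a_M(x)=\theta\left(\frac{\mu(x)\wedge M}{\omega(x)}
 +\rho(x)a_M(x-1)\right).
\end{equation}
Set
\[
 \kappa=\frac1{1-\theta^2\bar\rho}>1,\qquad
 \eta=\frac{(1-\theta r)\log\theta}{2\theta\kappa}>0.
\]
Since $\omega\ge1/2$ and $\rho\le r$, summing a geometric series gives
$a_M(x)\le2\theta M/(1-\theta r)$. So for $M<\infty$ and all $x\in\Z$,
\begin{equation}\label{eq:small}
 0\le\kappa\lambda a_M(x)\le\log\theta,
 \qquad\text{where }\lambda=\eta/M.
\end{equation}

\begin{lemma}\label{lem:sum}
\leavevmode
\begin{enumerate}
\item[(i)] Almost surely, $S_\infty(k)\le mk$ for all large $k$.
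\item[(ii)] If $M<\infty$ and $\lambda=\eta/M$, then
$\E[e^{\lambda S_M(k)}]\le\theta e^{\lambda mk}$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\E[\mu(x)/\omega(x)]=1+\bar\rho$, since $1/\omega=1+\rho$.

(i) The variables $a_\infty(x)$ are the shifts of a function of the
i.i.d.\ environment. By Birkhoff's ergodic theorem, $S_\infty(k)/k$
converges almost surely to
\[
 \E[a_\infty(0)]=\sum_{j\ge0}\theta^{j+1}(1+\bar\rho)\bar\rho^{\,j}
 =\frac{\theta(1+\bar\rho)}{1-\theta\bar\rho}<m.
\]

(ii) We drop the subscript $M$. Let $\mathcal{F}_k$ be generated by
the environment at the sites $x<k$, so that $S(k)$ and $a(k-1)$ are
$\mathcal{F}_k$-measurable. We have $e^z\le1+\theta z$ for
$0\le z\le\log\theta$. Hence~\eqref{eq:small} and~\eqref{eq:rec} give
\begin{align*}
 \E\big[e^{\kappa\lambda a(k)}\,\big|\,\mathcal{F}_k\big]
 &\le1+\theta^2\kappa\lambda\big(1+\bar\rho+\bar\rho\,a(k-1)\big)\\
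 &=1+\lambda m+(\kappa-1)\lambda a(k-1)\\
 &\le\exp\{\lambda m+(\kappa-1)\lambda a(k-1)\}.
\end{align*}
Put $W_k=\exp\{\lambda S(k)+(\kappa-1)\lambda a(k-1)\}$. As
$W_{k+1}=e^{\lambda S(k)}e^{\kappa\lambda a(k)}$, the last display
shows that $\E[W_{k+1}]\le e^{\lambda m}\E[W_k]$. It remains to note
that $W_0\le\theta$ by~\eqref{eq:small}, and that
$e^{\lambda S(k)}\le W_k$.
\end{proof}

\section{Upper bound on a good event}\label{S:onGood}

The next estimate is deterministic. In particular, the level $M$ may
depend on the environment.

\begin{lemma}\label{lem:good}
Let $t>0$, $M\in(0,\infty)$ and $\lambda=\eta/M$. If $\uM_t\le M$,
then
\begin{equation}\label{eq:good}
 p_t\le\exp\{-\lambda t+\lambda S_M(n)\}+2r^n.
\end{equation}
\end{lemma}

\begin{proof}
Write $a=a_M$, and define a positive decreasing function $f$ on $\Z$
by
\[
 f(n)=1,\qquad f(x)=\big(1+\lambda a(x)\big)f(x+1).
\]
By~\eqref{eq:small}, $1+\lambda a(x)\le\theta$. For $-n<x<2n$ we have
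$\mu(x)\le M$, so \eqref{eq:L} and~\eqref{eq:rec} yield
\begin{align*}
 \frac{Lf(x)}{f(x)}
 &=\lambda\,\frac{\omega(x)}{\mu(x)}
 \left(\rho(x)a(x-1)-\frac{a(x)}{1+\lambda a(x)}\right)\\
 &\le\lambda\,\frac{\omega(x)}{\mu(x)}
 \left(\rho(x)a(x-1)-\frac{a(x)}{\theta}\right)=-\lambda.
\end{align*}
The walk stopped at $\sigma$ has finitely many states, and Dynkin's
formula shows that
$\{e^{\lambda(s\wedge\sigma)}f(X_{s\wedge\sigma})\}_{s\ge0}$ is a
positive supermartingale. Since $f\ge1$ to the left of $n$,
\[
 e^{\lambda t}\RW_0(X_t<n,\ \sigma>t)\le f(0)
 =\prod_{x=0}^{n-1}\big(1+\lambda a(x)\big)\le e^{\lambda S_M(n)}.
\]
Together with~\eqref{eq:local}, this proves~\eqref{eq:good}.
\end{proof}

\section{Proofs of upper bounds}\label{S:UB}

Let $c_0=\min\{1,\ \eta(1-vm)/2,\ v\log(1/r)\}$, which is positive
by~\eqref{eq:theta}, and put $c=c_0/3$. Recall that
$vt\le n<vt+1$. For all large $t$ we thus have $n\le t$ and,
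simultaneously for all $M\in[1,\infty)$,
\begin{equation}\label{eq:c0}
 e^{-\eta(t-mn)/M}\le e^{-c_0t/M},\qquad r^n\le e^{-c_0t/M}.
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{quenched}]
Apply Lemma~\ref{lem:good} with $M=\uM_t$. Almost surely, for all
large $t$, we have $M\ge1$ by Lemma~\ref{lem:max} and
$S_M(n)\le S_\infty(n)\le mn$ by Lemma~\ref{lem:sum}(i). Using
\eqref{eq:c0} and then $t/\uM_t\to\infty$, we obtain
\[
 p_t\le3\exp\{-c_0t/\uM_t\}\le\exp\{-ct/\uM_t\}
\]
for all large $t$. Both upper bounds now follow from
Lemma~\ref{lem:max}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{annealed}]
Let $t$ be large and take $M=2h(t)$, so that $M\ge1$
by~\eqref{eq:h-size}. Since \eqref{eq:h} fails at $M$, it follows
from~\eqref{eq:max-tail} that
\[
 \P(\uM_t>M)\le3te^{-g(M)}\le3e^{-t/M}.
\]
We bound $p_t$ by one on this event and by~\eqref{eq:good} on its
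complement. Lemma~\ref{lem:sum}(ii) and~\eqref{eq:c0} then give
\[
 \E[p_t]\le3e^{-t/M}+\theta e^{-\eta(t-mn)/M}+2r^n
 \le(5+\theta)\exp\set{-\frac{c_0t}{2h(t)}}.
\]
As $t/h(t)\to\infty$, the right side is eventually at most
$e^{-ct/h(t)}$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:max}}

Let $b\colon(0,\infty)\to(0,\infty)$ be non-decreasing. We claim that,
almost surely,
\begin{align}
 \sum_{k\ge1}e^{k-g(b(k))}<\infty
 \quad&\Longrightarrow\quad
 \uM_t\le b(\log t)\text{ for all large }t,\label{eq:BC1}\\
 \sum_{k\ge1}e^{g(b(k))-k}<\infty
 \quad&\Longrightarrow\quad
 \lM_t>b(\log t)\text{ for all large }t.\label{eq:BC2}
\end{align}
Indeed, by~\eqref{eq:max-tail} and the Borel--Cantelli lemma, the two
hypotheses imply respectively that $\uM_{e^{k+1}}\le b(k)$ and that
$\lM_{e^k}>b(k+1)$ for all large $k$. Monotonicity then gives the
conclusions for $e^k\le t\le e^{k+1}$. We will also use that, for any
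random variable $Y\ge0$, summing a geometric series gives
\begin{equation}\label{eq:Y}
 \sum_{k\ge1}e^k\,\P(Y\ge e^k)\le2\,\E[Y].
\end{equation}

Since $\P(\mu(0)\ge1)>0$, we have $\uM_t\ge1$ eventually. For each
$\delta>0$, the function $b(s)=\delta e^s$ satisfies the hypothesis
of~\eqref{eq:BC1}, by~\eqref{eq:Y} with $Y=\mu(0)/\delta$. Hence
$\uM_t/t\to0$.

By~\eqref{eq:inverse}, the choice $b(s)=g^{-1}((1+\epsilon)s)$ has
$g(b(k))\ge(1+\epsilon)k$, and the choice
$b(s)=\frac12g^{-1}((1-\epsilon)s)$ has $g(b(k))<(1-\epsilon)k$. So
\eqref{eq:BC1} and~\eqref{eq:BC2} give the first pair of bounds.

Finally, assume~\eqref{eq:stability} and let $Y=e^{g(\gamma\mu(0))}$.
For $b=\gamma^{-1}g^{-1}$,
\[
 e^{-g(b(k))}=\P\big(\gamma\mu(0)>g^{-1}(k)\big)\le\P(Y\ge e^k),
\]
so~\eqref{eq:BC1} applies, by~\eqref{eq:Y}. For the lower bound take
$b=\gamma g^{-1}$. By~\eqref{eq:inverse}, $\mu(0)$ has the law of
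$g^{-1}(\xi)$, where $\xi$ is exponential with mean one. Therefore
\[
 \sum_{k\ge1}e^{g(b(k))-k-1}\le\int_0^\infty e^{g(b(s))-s}\,\dd s
 =\E[Y]<\infty,
\]
and~\eqref{eq:BC2} applies. \qed

\begin{thebibliography}{99}

\bibitem{CGZ00}
F.~Comets, N.~Gantert and O.~Zeitouni.
Quenched, annealed and functional large deviations for one-dimensional
random walk in random environment.
\emph{Probab. Theory Related Fields}, 118:65--114, 2000.

\bibitem{CMP98}
F.~Comets, M.~Menshikov and S.~Popov.
Lyapunov functions for random walks and strings in random environment.
\emph{Ann. Probab.}, 26:1433--1445, 1998.

\bibitem{DFK18}
A.~Dembo, R.~Fukushima and N.~Kubota.
Slowdown estimates for one-dimensional random walks in random
environment with holding times.
\emph{Electron. Commun. Probab.}, 23, no.~89, 1--12, 2018.
Statements are quoted from arXiv:1807.00949.

\bibitem{DGZ04}
A.~Dembo, N.~Gantert and O.~Zeitouni.
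Large deviations for random walk in random environment with holding
times.
\emph{Ann. Probab.}, 32:996--1029, 2004.

\bibitem{DPZ96}
A.~Dembo, Y.~Peres and O.~Zeitouni.
Tail estimates for one-dimensional random walk in random environment.
\emph{Comm. Math. Phys.}, 181:667--683, 1996.

\bibitem{GZ98}
N.~Gantert and O.~Zeitouni.
Quenched sub-exponential tail estimates for one-dimensional random
walk in random environment.
\emph{Comm. Math. Phys.}, 194:177--190, 1998.

\bibitem{HMW12}
O.~Hryniv, M.~V. Menshikov and A.~R. Wade.
Random walk in mixed random environment without uniform ellipticity.
arXiv:1211.2987, 2012.

\bibitem{KM05}
I.~Kontoyiannis and S.~P. Meyn.
Large deviations asymptotics and the spectral theory of
multiplicatively regular Markov processes.
\emph{Electron. J. Probab.}, 10:61--123, 2005.

\bibitem{Nag79}
S.~V. Nagaev.
Large deviations of sums of independent random variables.
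\emph{Ann. Probab.}, 7:745--789, 1979.

\bibitem{RT73}
S.~I. Resnick and R.~J. Tomkins.
Almost sure stability of maxima.
\emph{J. Appl. Probab.}, 10:387--401, 1973.

\bibitem{Ros08}
J.~M. Rosenbluth.
Quenched large deviations for multidimensional random walk in random
environment: a variational formula.
arXiv:0804.1444, 2008.

\bibitem{Sol75}
F.~Solomon.
Random walks in a random environment.
\emph{Ann. Probab.}, 3:1--31, 1975.

\end{thebibliography}

\end{document}
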